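\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{New bounds for spherical three-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of unit vectors in $\R^n$ is a spherical three-distance set if the inner products of distinct vectors take at most three values. We prove that for $n\ge 7$ such a set has at most $n(n+1)(n+2)/6$ points, unless $n=(2k+1)^2-3$ and Gerzon's bound for equiangular lines is attained in $\R^{n+1}$. In that case at most one more point is possible. The bound is attained for $n=8$ and $23$, and the extra point occurs for $n=22$. It follows that half of any tight spherical $7$-design in dimension at least $7$ is a maximum three-distance set, as Liu and Yu conjectured. The proof uses no computer calculation.
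\end{abstract}

\maketitle

\section{Introduction}

A finite set $X$ of unit vectors in $\R^n$ is called a \emph{spherical $s$-distance set} if $\ip xy$ takes at most $s$ values for distinct $x,y\in X$. Let $g_s(n)$ be the maximum cardinality of such a set. The study of $g_s(n)$ goes back to Delsarte, Goethals and Seidel \cite{del77}, who proved
\begin{equation}\label{eq:dgs}
g_s(n)\le \binom{n+s-1}{s}+\binom{n+s-2}{s-1}.
\end{equation}

For $s=2$ the second term can almost always be deleted. After the work of Musin \cite{mus09} and of Barg and Yu \cite{barg13}, Yu \cite{yu16} proved that $g_2(n)=n(n+1)/2$ for $7\le n\le 417$, except possibly when $n=(2k+1)^2-3$. He conjectured that this holds for all larger $n$, and Glazyrin and Yu \cite{gy18} confirmed it. The exceptional dimensions are those in which a tight spherical $4$-design might exist.

For $s=3$ the bound \eqref{eq:dgs} is $n(n+1)(n+5)/6$, and much less is known. Musin and Nozaki \cite{mn11} improved it by numerical linear programming for $n\le 50$, and obtained $g_3(8)=120$ and $g_3(22)=2025$. Liu and Yu \cite{ly24} improved six of these bounds by semidefinite programming, and obtained $g_3(23)=2300$. The maximum sets for $n=8$ and $23$ are halves of tight $7$-designs, and Liu and Yu conjectured that every tight $7$-design yields a maximum set in this way. For $n>50$ we know of no published improvement of \eqref{eq:dgs} for $s=3$, except that equality is impossible \cite{del77,bd79}.

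Our main result deletes the second term of \eqref{eq:dgs} for $s=3$. The exceptional dimensions turn out to be the same as for $s=2$.

\begin{thm}\label{thm:main}
Let $n\ge 7$. Then
\[
g_3(n)\le \frac{n(n+1)(n+2)}6,
\]
except possibly when $n=(2k+1)^2-3$ for some integer $k$. More precisely, if a spherical three-distance set $X\subset\R^n$ exceeds this bound, then
\begin{enumerate}
\item $|X|=n(n+1)(n+2)/6+1$ and $X$ is a spherical $4$-design;
\item $n=(2k+1)^2-3$ and there is a tight spherical $4$-design in $\R^n$, so that $\R^{n+1}$ contains $(n+1)(n+2)/2$ equiangular lines.
\end{enumerate}
\end{thm}

The bound is attained for $n=8$ and $23$, and the $2025$ points in $\R^{22}$ show that the exception occurs. So the theorem contains these three values of $g_3(n)$. There are no tight $4$-designs in $\R^{46}$ and $\R^{78}$ \cite{ban04}, hence $n=22$ is the only exception with $7\le n\le117$. Table \ref{tab:ex} compares the theorem with earlier bounds.

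\begin{table}[htb]
\caption{Upper bounds for $g_3(n)$ in a few dimensions}
\label{tab:ex}
\begin{tabular}{|c|c|c|c|}\hline
$n$ & earlier bound & source & Theorem \ref{thm:main}\\ \hline
22 & 2025 & \cite{mn11} & 2025\\
23 & 2300 & \cite{ly24} & 2300\\
26 & 3277 & \cite{mn11} & 3276\\
31 & 5920 & \cite{mn11} & 5456\\
44 & 16125 & \cite{mn11} & 15180\\
71 & 64751 & \cite{del77} & 62196\\
100 & 176749 & \cite{del77} & 171700\\ \hline
\end{tabular}
\end{table}

The conjecture of Liu and Yu follows.

\begin{thm}\label{thm:seven}
Suppose that $n\ge7$ and that there is a tight spherical $7$-design in $\R^n$. Then $g_3(n)=n(n+1)(n+2)/6$, and choosing one point from each antipodal pair of the design gives a maximum spherical three-distance set.
\end{thm}

In Section 2 we review the known results that we need and study the cubic polynomials vanishing on a large three-distance set. Linear algebra reduces the possible inner products to a few explicit families. In Section 3 we exclude all but one of these families by integrality, and construct a tight $4$-design from the remaining one. Section 4 contains remarks and a conjecture.

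\section{New constraints for large three-distance sets}

We begin with known results. A finite subset of the unit sphere $S^{n-1}$ is a \emph{spherical $t$-design} if every polynomial of degree at most $t$ has the same average on it as on the sphere.

\begin{lem}[\cite{del77}]\label{lem:dgs}
A spherical two-distance set with $n(n+3)/2$ points in $\R^n$ is a tight $4$-design, and it gives $(n+1)(n+2)/2$ equiangular lines in $\R^{n+1}$. A tight $7$-design in $\R^n$ consists of $\binom{n+2}{3}$ antipodal pairs, and its inner products are $-1$, $0$ and $\pm\sqrt{3/(n+4)}$.
\end{lem}

Let $H_k$ be the space of homogeneous harmonic polynomials of degree $k$ on $\R^n$. Put $h_k=\dim H_k$ and $P_k=H_0\oplus\dots\oplus H_k$, which is the space of polynomial functions of degree at most $k$ on $S^{n-1}$. We have
\[
h_0=1,\quad h_1=n,\quad h_2=\frac{(n-1)(n+2)}2,\quad h_3=\frac{n(n-1)(n+4)}6 .
\]

\begin{lem}[Nozaki \cite{noz11}]\label{lem:lrs}
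Let $X\subset S^{n-1}$ have exactly $s$ inner products $t_1,\dots,t_s$, and let $|X|\ge 2\dim P_{s-1}$. Then
\[
K(t_i)=\prod_{j\ne i}\frac{1-t_j}{t_i-t_j}
\]
is an integer for each $i$.
\end{lem}

Write $(p,q)$ for the average of $pq$ over $S^{n-1}$, and $p_k$ for the component of $p$ in $H_k$. Let $G_k$ be the Gegenbauer polynomial for which $G_k(\ip xy)$ is the reproducing kernel of $H_k$. Thus $G_k(1)=h_k$, $G_0=1$, $G_1=nt$, and
\[
G_2=\frac{n+2}2\,(nt^2-1),\qquad G_3=\frac{n(n+4)}6\big((n+2)t^3-3t\big).
\]
With $a_k=(k+1)/(n+2k)$, we have $tG_0=a_0G_1$ and
\begin{equation}\label{eq:rec}
tG_k=a_kG_{k+1}+(1-a_{k-2})G_{k-1}\qquad(k\ge1).
\end{equation}

We identify $v\in\R^n$ with the linear function $\ip v\cdot$. For $p\in H_k$, the product $vp$ splits on the sphere as $v^+p+v^-p$, where $v^+p\in H_{k+1}$ and $v^-p=\partial_vp/(n+2k-2)\in H_{k-1}$. If $e_1,\dots,e_n$ is an orthonormal basis of $\R^n$, then for $p\in H_k$ and $r\in H_{k+2}$
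\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_i\|e_i^-p\|^2=a_{k-1}\|p\|^2,\qquad \sum_i\|e_i^+p\|^2=(1-a_{k-1})\|p\|^2,\\
\sum_i(e_i^+p,e_i^-r)=0 .
\end{gathered}
\end{equation}
The first identity says that $|\nabla p|^2$ has average $k(n+2k-2)\|p\|^2$. The other two follow from $\sum_ie_i^2=1$ on the sphere.

\medskip
From now until the proof of Theorem \ref{thm:main}, $n\ge7$ and $X\subset S^{n-1}$ is a three-distance set of cardinality
\[
N=h_0+h_1+h_3=\frac{n(n+1)(n+2)}6+1 .
\]
Since $N\ge n(n+3)=2\dim P_2$, the set $X$ has exactly three inner products $t_1,t_2,t_3$ by \eqref{eq:dgs}, and Lemma \ref{lem:lrs} applies. Expand
\[
F(t)=\prod_{i=1}^3\frac{t-t_i}{1-t_i}=\sum_{k=0}^3f_kG_k(t),\qquad\text{so that } f_3>0 .
\]
Let $\Phi$ be the operator on $P_3$ which multiplies $H_k$ by $f_k$. Let $I\subset P_3$ be the space of polynomials vanishing on $X$. Orthogonal complements are taken in $P_3$.

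For a function $g$ on $X$, define its \emph{moments} $\mu_k(g)\in H_k$ by
\[
\mu_k(g)=\sum_{x\in X}g(x)G_k(\ip x\cdot),
\]
and put $\mu=\mu_0+\dots+\mu_3$. Then $(\mu_k(g),q)=\sum_Xgq$ for $q\in H_k$. The matrix $(F(\ip xy))_{x,y\in X}$ is the identity, so
\begin{equation}\label{eq:inv}
g=\Phi\mu(g)\quad\text{on }X .
\end{equation}
Hence $\dim I=\dim P_3-N=h_2$, and $\mu$ is a bijection from $\R^X$ onto $I^\perp$. In particular, for every subspace $V\subset P_3$,
\begin{equation}\label{eq:dim}
\dim(V\cap I^\perp)-\dim(I\cap V^\perp)=\dim V-h_2 .
\end{equation}

For $p\in P_2\cap I^\perp$, let $g_p$ be the function with $\mu(g_p)=p$, and put $r_p=\mu_4(g_p)$. By \eqref{eq:inv}, $g_p=\Phi p$ on $X$. For $v\in\R^n$ we have $\mu(vg_p)=vp+v^-r_p$. The polynomials $\Phi\mu(vg_p)$ and $v\,\Phi p$ both agree with $vg_p$ on $X$. Therefore
\[
\psi(v,p):=\Phi(vp+v^-r_p)-v\,\Phi p\ \in I .
\]
The map $\psi$ is bilinear, and its components are
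\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_3&=f_3\,v^-r_p+(f_3-f_2)v^+p_2,& \psi_2&=(f_2-f_1)v^+p_1,\\
\psi_1&=(f_1-f_2)v^-p_2+(f_1-f_0)p_0v,& \psi_0&=(f_0-f_1)v^-p_1 .
\end{aligned}
\end{equation}
The idea of the proof is that $I$ is too small to contain all these polynomials unless some of the $f_k$ coincide. Put
\[
\alpha=f_2(f_2-f_3),\qquad \kappa=f_3(f_2-f_1)-\alpha .
\]
We write $\equiv$ between two expressions in $v$ and $w$ if their difference is symmetric in $v$ and $w$.

\begin{lem}\label{lem:gram}
Let $p,q\in P_2\cap I^\perp$. Then
\begin{equation}\label{eq:norm}
\sum_i\|\psi_3(e_i,p)\|^2=a_3f_3^2\|r_p\|^2+(1-a_1)(f_3-f_2)^2\|p_2\|^2 .
\end{equation}
If $f_1=f_2$, or if $p_1=q_1=0$, then also
\begin{gather}
\big(\psi_3(v,p),\psi_3(w,q)\big)\equiv\kappa\,(v^-p_2,w^-q_2)+f_3(f_1-f_0)(v^-p_1,w^-q_1),\label{eq:gram}\\
\sum_i\|\psi_3(e_i,p)\|^2=(\alpha+a_1\kappa)\|p_2\|^2+f_3(f_0-f_1)\Big(p_0^2-\frac{\|p_1\|^2}n\Big).\label{eq:trace}
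\end{gather}
If $f_1=f_2$ and $p,q\in H_1$, then \eqref{eq:gram} is an equality.
\end{lem}

\begin{proof}
Formula \eqref{eq:norm} follows from \eqref{eq:sums}. For the others, note that $\mu(vg_p)\in I^\perp$ is orthogonal to $\psi(w,q)$. We have $f_3\mu_3(vg_p)=\psi_3(v,p)+f_2v^+p_2$, and $\psi_2(w,q)=0$ by hypothesis. Hence
\begin{multline*}
\big(\psi_3(v,p),\psi_3(w,q)\big)=-f_2\big(v^+p_2,\psi_3(w,q)\big)\\
-f_3\big(v^-p_2+p_0v,\psi_1(w,q)\big)-f_3\big(v^-p_1,\psi_0(w,q)\big).
\end{multline*}
This gives the last assertion, and with \eqref{eq:sums} it gives \eqref{eq:trace}. To obtain \eqref{eq:gram}, observe that each of
\[
(v^+p_2,w^-r_q),\quad (v^+p_2,w^+q_2)+(v^-p_2,w^-q_2),\quad (v^-p_2,w),\quad (v,w^-q_2)
\]
is the average of $vw$ times a function independent of $v$ and $w$. So each of them is symmetric, as is $(v,w)$.
\end{proof}

The next lemma turns this symmetry into a constraint. It is an algebraic form, without positivity, of the rank inequality for matrices with positive partial transpose \cite{hstt03}.

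\begin{lem}\label{lem:pencil}
Let $U$ and $Q$ be finite-dimensional real spaces, let $\chi:\R^n\times U\to Q$ be bilinear, and let $b$ be a symmetric bilinear form on $Q$. Suppose that
\[
S(v,p;w,q)=b\big(\chi(v,p),\chi(w,q)\big)
\]
is symmetric in $v$ and $w$, and that $\chi(v,\cdot)$ is not injective for any $v$. Then there is a smooth map $v\mapsto p(v)\in U\setminus\{0\}$ on a nonempty open set with $\chi(v,p(v))=0$. If $p=p(v)$ and $p'$ is the derivative of this map in a direction $w$, then for all $u,u'\in\R^n$
\[
\chi(w,p)=-\chi(v,p'),\qquad S(u,p;u',p)=0,\qquad S(u,p;u',p')=0 .
\]
\end{lem}

\begin{proof}
Where $\chi(v,\cdot)$ has maximum rank, its kernel varies smoothly, and we take a nonzero local section. Differentiating $\chi(v,p(v))=0$ gives the first identity. Hence
\[
S(u,p;w,p)=-S(u,p;v,p')=-S(v,p;u,p')=0 ,
\]
which is the second. Differentiating the second gives
\[
S(u,p';u',p)+S(u,p;u',p')=0,
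\]
and the two terms are equal by the symmetries of $S$.
\end{proof}

We now study the space
\[
W=H_2\cap I^\perp .
\]
If $W\ne0$, then $f_2\ne0$, because $g_p=f_2p$ is a nonzero function on $X$ for $0\ne p\in W$.

\begin{prop}\label{prop:f1f2}
If $W\neq0$, then $f_1=f_2$.
\end{prop}

\begin{proof}
Suppose that $f_1\ne f_2$. Put
\[
U=(H_2\oplus H_0)\cap I^\perp,\qquad Q=I\cap(H_3\oplus H_1).
\]
Then $\psi$ maps $\R^n\times U$ into $Q$. By \eqref{eq:dim}, $\dim U=\dim Q+1$ and $\dim Q\le\dim W$. Define a form on $Q$ by
\[
b(\xi,\eta)=(\xi_3,\eta_3)-\frac{\kappa}{(f_1-f_2)^2}\,(\xi_1,\eta_1),
\]
and let $S(v,p;w,q)=b(\psi(v,p),\psi(w,q))$. We have
\[
\big(\psi_1(v,p),\psi_1(w,q)\big)\equiv(f_1-f_2)^2(v^-p_2,w^-q_2),
\]
so $S$ is symmetric in $v$ and $w$ by \eqref{eq:gram}. By \eqref{eq:trace} and \eqref{eq:sums}, there is a constant $\beta$ such that
\begin{equation}\label{eq:trS}
\sum_iS(e_i,p;e_i,p)=\alpha\|p_2\|^2+\beta p_0^2\qquad(p\in U).
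\end{equation}

\emph{Case 1: $f_2\ne f_3$.} Then $\alpha\ne0$. Let $Q_0$ be the radical of $b$, and apply Lemma \ref{lem:pencil} to the induced map $\R^n\times W\to Q/Q_0$. By \eqref{eq:trS}, no nonzero $p\in W$ satisfies $S(u,p;u,p)=0$ for all $u$. So $\psi(v,\cdot):W\to Q/Q_0$ is injective for some $v$. Since $\dim Q\le\dim W$, the form $b$ is nondegenerate and $\psi(v,\cdot):W\to Q$ is bijective.

Define operators $T_w$ on $W$ by $\psi(w,p)=\psi(v,T_wp)$. The form $B(p,q)=S(v,p;v,q)$ is nondegenerate, and $B(T_wp,T_uq)=S(w,p;u,q)$ is symmetric in $u$ and $w$. Taking $u=v$ shows that each $T_w$ is self-adjoint for $B$. Taking general $u$ then shows that the $T_w$ commute.

Extend all maps complex-linearly, and let $p\in W\otimes\mathbb C$ be a common eigenvector. Then $\psi(w,p)=\ell(w)\psi(v,p)$ for a complex linear form $\ell$ with $\ell(v)=1$. The component in $H_1$ reads $\partial_wp=\ell(w)\partial_vp$, so $p$ is a nonzero multiple of $\ell^2$. Since $p$ is harmonic, $\sum_i\ell(e_i)^2=0$, and $\ell$ is not real. On the other hand,
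\[
\ell(w)B(p,\bar p)=S(w,p;v,\bar p)=S(v,p;w,\bar p)=\overline{\ell(w)}\,B(p,\bar p).
\]
Thus $B(p,\bar p)=0$, and $S(w,p;w,\bar p)=|\ell(w)|^2B(p,\bar p)=0$ for all $w$. By \eqref{eq:trS} this gives $\alpha\,(p,\bar p)=0$, a contradiction.

\emph{Case 2: $f_2=f_3$.} Then $\alpha=0$ and $\kappa\neq0$. Applying \eqref{eq:trace} to an element of $W$ gives $\kappa>0$. Here $\psi_3(v,p)$ is a fixed multiple of $\partial_vr_p$, and $\psi_1(v,p)$ is the derivative in direction $v$ of the quadratic form
\[
\frac{f_1-f_2}{n+2}\,p_2+\frac{f_1-f_0}2\,p_0|x|^2 .
\]

This form is nonzero for $0\ne p\in U$. Otherwise $p$ is constant and $f_0=f_1$, so $r_p=0$ by \eqref{eq:norm} and \eqref{eq:trace}. Then the constant function $g_p=f_0p_0$ has vanishing moments of degrees $1$ to $4$, so $X$ is a $4$-design and $Nf_0=1$. For $0\ne q\in W$ we get $\|q\|^2=\sum_Xg_qq=Nf_2\|q\|^2$, so $f_2=1/N=f_1$, contrary to our assumption.

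We pass to the Fischer inner product $[\cdot,\cdot]$ on homogeneous polynomials, with norm $|\cdot|$. For this product the monomials are orthogonal, $|x_1^{k_1}\cdots x_n^{k_n}|^2=k_1!\cdots k_n!$, and $\sum_i|\partial_iA|^2=(\deg A)|A|^2$. It is orthogonally invariant, and on each $H_k$ it is a positive multiple of $(\cdot,\cdot)$. Since $\kappa>0$, suitable fixed nonzero multiples $R_p$ of $r_p$ and $C_p$ of the quadratic form above satisfy
\[
S(u,p;u',q)=[\partial_uR_p,\partial_{u'}R_q]-[\partial_uC_p,\partial_{u'}C_q].
\]

As $\dim U>\dim Q$, Lemma \ref{lem:pencil} gives a family $p(v)$. Shrink its domain so that $C_{p(v)}$ has constant rank. Fix $v$ in the domain and a direction $w$. Write $R,C$ for the forms attached to $p=p(v)$, and $R',C'$ for those attached to $p'$. The lemma gives
\begin{equation}\label{eq:iso}
|\partial_uR|=|\partial_uC|,\qquad [\partial_uR,\partial_{u'}R']=[\partial_uC,\partial_{u'}C'] .
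\end{equation}
By \eqref{eq:trS}, $\beta p_0^2$ vanishes along the family, so $\beta(p_0')^2=0$. Applying \eqref{eq:trS} to $p'$, we get
\begin{equation}\label{eq:42}
4|R'|^2=2|C'|^2 .
\end{equation}

Let $Z=\{z:\partial_zC=0\}=\{z:\partial_zR=0\}$, which contains $v$. Choose orthonormal coordinates so that $e_{j+1},\dots,e_n$ span $Z$. Then $R$ and $C$ depend only on $x_1,\dots,x_j$. Since the rank is constant, each $z\in Z$ extends to a smooth family of kernel vectors. Differentiating along it gives $\partial_zR'=-\partial_{z'}R$ and $\partial_zC'=-\partial_{z'}C$ for some vector $z'$. These two polynomials depend only on $x_1,\dots,x_j$, and they have equal norms by \eqref{eq:iso}. Therefore
\[
R'=R^{(0)}+R^{(1)},\qquad C'=C^{(0)}+C^{(1)},\qquad |R^{(1)}|=|C^{(1)}|,
\]
where $R^{(0)},C^{(0)}$ depend only on $x_1,\dots,x_j$, and
\[
R^{(1)}=\sum_{i>j}x_i\partial_iR',\qquad C^{(1)}=\sum_{i>j}x_i\partial_iC' .
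\]

Let $i\le j$. The form $C$ is nondegenerate in $x_1,\dots,x_j$, so $\partial_iC^{(0)}=\partial_uC$ for some $u$. By \eqref{eq:iso},
\[
[\partial_uR,\partial_iR^{(0)}]=[\partial_uC,\partial_iC^{(0)}]=|\partial_uC|^2=|\partial_uR|^2 .
\]
The Cauchy--Schwarz inequality gives $|\partial_iR^{(0)}|\ge|\partial_iC^{(0)}|$. Summing the squares over $i$, we find $4|R^{(0)}|^2\ge2|C^{(0)}|^2$, and so
\[
4|R'|^2\ge 2|C'|^2+2|C^{(1)}|^2 .
\]
By \eqref{eq:42}, $C^{(1)}=0$. Hence $\partial_wC=-\partial_vC'=0$. The direction $w$ was arbitrary, so $C=0$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:two}
If $W\ne0$, then either $f_1=f_2=f_3$, or $f_0=f_1=f_2>f_3$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:f1f2}, $f_1=f_2$, so $\kappa=-\alpha$. Suppose that $f_2\ne f_3$. Comparing \eqref{eq:norm} and \eqref{eq:trace} on $W$ gives $\alpha\ge(f_2-f_3)^2$, that is, $f_3(f_2-f_3)\ge0$. Thus $f_2>f_3$ and $\alpha>0$.

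Suppose also that $f_0\ne f_1$. Put
\[
U=(H_2\oplus H_1)\cap I^\perp,\qquad Q=I\cap(H_3\oplus H_0).
\]
By \eqref{eq:dim}, $\dim U=\dim Q+n$. Define $\chi:\R^n\times(U\oplus\R)\to Q\oplus H_1$ and a form $b$ on $Q\oplus H_1$ by
\begin{gather*}
\chi\big(v,(p,\lambda)\big)=\big(\psi(v,p),\ v^-p_2+\lambda v\big),\\
b\big((\xi,y),(\eta,z)\big)=(\xi_3,\eta_3)-\frac{f_3}{f_1-f_0}\,(\xi_0,\eta_0)+\alpha\,(y,z).
\end{gather*}
By \eqref{eq:gram} the resulting form $S$ is symmetric in $v$ and $w$. By \eqref{eq:trace} and \eqref{eq:sums},
\[
\sum_iS\big(e_i,(p,\lambda);e_i,(p,\lambda)\big)=\alpha\big(\|p_2\|^2+\lambda^2\big).
\]
Since $\dim(U\oplus\R)>\dim(Q\oplus H_1)$, Lemma \ref{lem:pencil} gives a nonzero pair $(p,\lambda)$ for which this sum vanishes. So there is a nonzero $p\in H_1\cap I^\perp$. For this $p$, Lemma \ref{lem:gram} gives
\[
f_3\|v^-r_p\|^2=(f_1-f_0)\|v^-p\|^2\qquad\text{for all }v .
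\]
Hence $\partial_vr_p=0$ for $v\perp p$. A harmonic quartic in one variable is zero, so $r_p=0$. Taking $v=p$ now gives $f_0=f_1$, a contradiction.
\end{proof}

\section{New bounds for spherical three-distance sets}

We first exclude three families of polynomials $F$. In this section $m=n+2\ge9$. If $\varphi$ is a nonzero multiple of $F$ and $\tau$ is one of its roots, then
\begin{equation}\label{eq:K}
K(\tau)=\frac{\varphi(1)}{(1-\tau)\varphi'(\tau)}
\end{equation}
is an integer by Lemma \ref{lem:lrs}. In each family we apply this to the root nearest to $0$. We also use Delsarte's inequalities
\[
\beta_k:=\frac1{N^2}\sum_{x,y\in X}G_k(\ip xy)\ge0 ,
\]
together with the following identity, valid for every polynomial $\varphi$:
\begin{equation}\label{eq:lp}
\frac1{N^2}\sum_{x,y\in X}(\varphi F)(\ip xy)=\frac{\varphi(1)}N .
\end{equation}

\begin{lem}\label{lem:A}
The equalities $f_1=f_2=f_3$ are impossible.
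\end{lem}

\begin{proof}
Suppose that $F=f_3(G_0+G_1+G_2+G_3-n\gamma)$ with $\gamma\in\R$. Put $A=n+5$ and $y=(n+4)t+1$. Then $t=1$ corresponds to $y=A$, and $F$ is a multiple of
\[
y^3-3Ay-q,\qquad\text{where}\quad q=\frac{4A+6\gamma(n+4)^2}{m}.
\]
We claim that $0<q<3A-1$.

From $F(1)=1$ we get $1/(Nf_3)=1+\varepsilon$, where $\varepsilon=(h_2-n\gamma)/N$. Identity \eqref{eq:lp} with $\varphi=1$ reads
\begin{equation}\label{eq:E0}
\beta_1+\beta_2+\beta_3=n\gamma+\varepsilon .
\end{equation}
The left side is nonnegative, so $n\gamma\ge-h_2/(N-1)>-3/m$. Since $18(n+4)^2/(nm)<35<4A$, it follows that $q>0$.

For the upper bound it suffices to show that $\gamma<1/3$, because $4A+2(n+4)^2\le(3A-1)m$. Assume that $\gamma>0$, so that $\varepsilon<3/m$. The cubic has three real roots, so $q^2<4A^3$, which gives $\gamma<\sqrt A/3$. Put $\lambda=a_1\gamma$. Then $\lambda\gamma<2A/(9m)\le8/27$. By \eqref{eq:rec}, the expansion $(t^2+\lambda t)F/f_3=\sum_kc_kG_k$ has coefficients
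\begin{gather*}
c_0=1+\lambda-\gamma,\qquad c_1=1+\lambda-\lambda\gamma,\qquad c_2=a_1+a_2(1-a_1),\\
c_3=a_2(1+\lambda)+a_3(1-a_2),\qquad c_4,c_5>0 .
\end{gather*}
In particular $c_1,c_2,c_3\ge a_2$. So \eqref{eq:lp} and \eqref{eq:E0} give
\[
a_2(n\gamma+\varepsilon)\le\sum_{k\ge1}c_k\beta_k=\gamma+(1+a_1\gamma)\varepsilon ,
\]
that is, $\gamma(na_2-1-a_1\varepsilon)\le(1-a_2)\varepsilon$. For $n\ge7$ the bracket on the left exceeds $10/11-2/27>4/5$, and the right side is less than $8/33$. Thus $\gamma<10/33$, and the claim follows.

By the claim, the cubic has a root $y=-z$ with $0<z<1$. For this root \eqref{eq:K} gives
\[
K=-\frac{A^2-Az+z^2-3A}{3(A-z^2)},\qquad\text{so}\qquad 3K+A-3=\frac{Az-(A-2)z^2}{A-z^2}.
\]
The last fraction lies strictly between $0$ and $1$, although $K$ is an integer.
\end{proof}

\begin{lem}\label{lem:B}
If $W\ne0$, then $f_0=f_1=f_2>f_3$ is impossible.
\end{lem}

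\begin{proof}
Put $u=(n+4)f_3/f_2<m+2$. Then $F$ is a multiple of
\[
u(mt^3-3t)+3(mt^2+2t-1).
\]
All $f_k$ are positive, so \eqref{eq:lp} with $\varphi=1$ gives
\[
N\le 1/f_0=h_0+h_1+h_2+h_3f_3/f_2 .
\]
Hence $f_3/f_2\ge1-h_2/h_3$, and $u\ge n+1-6/n>m-2$.

With $t=-x/m$, the roots of $F$ are given by $D(x)=0$, where
\[
D(x)=ux(3m-x^2)-3m(m+2x-x^2).
\]
From $m-2<u<m+2$ and $m\geq 9$ we get
\[
D(3/4)<\tfrac94m(m+2)-3m^2<0,\qquad D(8/5)>\tfrac95m^2-16m>0 .
\]
So there is a root $\tau=-x/m$ with $3/4<x<8/5$. Eliminating $u$ from \eqref{eq:K} by means of $F(\tau)=0$ gives
\[
K=\frac{m(m+1)\tau^2+4m\tau-(m-3)}{m^2\tau^4+4m\tau^3+3},
\]
and therefore
\[
3K+m=\frac{m(x-1)(x-3)(x^2+3m)}{3m^2-x^3(4-x)} .
\]
The absolute value of the right side is at most $\frac{21}{25}\cdot\frac{3m(m+1)}{3m^2-10}<1$. Since $K$ is an integer, $x=1$. Thus
\[
\tau=-\frac1m,\qquad K=-\frac m3,\qquad u=\frac{3m(m+1)}{3m-1}.
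\]

Consider the quadratic polynomial $E(t)=F(t)/\big((t-\tau)F'(\tau)\big)$. The matrix $(E(\ip xy))_{x,y\in X}$ has diagonal entries $K$ and all other entries $0$ or $1$. The coefficient of $G_2$ in $E$ is
\[
c=\frac{(n+4)f_3}{3F'(\tau)}=\frac{(n+4)f_3K(1-\tau)}3 .
\]
For $0\ne p\in W$, the matrix sends $g_p$ to the restriction of $cp$, which is $(c/f_2)g_p$. So
\[
\frac c{f_2}=\frac{uK(1-\tau)}3=-\frac m3\cdot\frac{(m+1)^2}{3m-1}
\]
is a rational eigenvalue of an integer matrix, and hence an integer. Since $3m-1$ is prime to $m$, it divides $(m+1)^2$. It then divides $(3m+3)^2$, and so it divides $16$. This is impossible for $m\ge9$.
\end{proof}

\begin{lem}\label{lem:C}
The polynomial $F$ is not a multiple of $G_0+G_1+G_3$.
\end{lem}

\begin{proof}
Put $M=n+4$. The polynomial $G_0+G_1+G_3$ is a multiple of $t^3-3t/M+6/(nmM)$, which has a root $\tau$ with $0<\tau<3/(nm)$. For this root \eqref{eq:K} gives
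\[
-3K-(M-3)=\frac{M\tau+M(M-2)\tau^2}{1-M\tau^2}.
\]
For $n\ge7$ we have $M\tau+M(M-1)\tau^2<11/21+110/441<1$. So the right side lies strictly between $0$ and $1$, and $K$ is not an integer.
\end{proof}

We can now describe $X$.

\begin{prop}\label{prop:design}
We have $W=0$ and $f_0=f_1=1/N$, and $X$ is a spherical $4$-design.
\end{prop}

\begin{proof}
Proposition \ref{prop:two} and Lemmas \ref{lem:A} and \ref{lem:B} give $W=0$. By \eqref{eq:dim}, $I\cap H_2^\perp=0$, and there is a nonzero $p\in(H_2\oplus H_0)\cap I^\perp$. Here $p_0\ne0$, since $W=0$. For every $v$, the polynomial $\psi(v,p)$ lies in $I\cap H_2^\perp$ and is therefore zero. By \eqref{eq:norm}, $r_p=0$ and $(f_3-f_2)p_2=0$. Since $p_2$ is harmonic, the vanishing of $\psi_1$ gives $f_1=f_0$ and $(f_1-f_2)p_2=0$. Lemma \ref{lem:A} now forces $p_2=0$. So the constant function $g_p=f_0p_0$ has moment $p_0$ in degree $0$, and vanishing moments in degrees $1$ to $4$. This is the assertion.
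\end{proof}

The next step finds a second point set hidden in the moments of $X$. For $n=22$, the $2025$ points are known to form a Euclidean tight $6$-design together with $275$ points on a concentric sphere \cite{bbs12}. The construction of points from commuting operators is the flat extension method of Curto and Fialkow \cite{cf96}.

\begin{prop}\label{prop:tight}
There is a tight spherical $4$-design in $\R^n$, and $n+3$ is the square of an odd integer.
\end{prop}

\begin{proof}
Let $L$ be the self-adjoint operator $q\mapsto\mu(q|_X)$ on $P_3$, so that $(Lq,q')=\sum_Xqq'$. Its kernel is $I$, its image is $I^\perp$, and $L\Phi L=L$ by \eqref{eq:inv}. Since $X$ is a $4$-design, $L$ acts as $N$ on $P_1$. On $H_2\oplus H_3$ it has the form
\[
\begin{pmatrix}N&T^*\\T&D\end{pmatrix}.
\]
The equation $L\Phi L=L$ becomes
\[
f_3T^*T=N(1-Nf_2),\quad f_3DT=(1-Nf_2)T,\quad f_2TT^*+f_3D^2=D .
\]
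If $T=0$, then $H_2\subset I^\perp$, which contradicts $W=0$. So $T^*T$ is a positive scalar $\theta$, and $\Pi=TT^*/\theta$ is an orthogonal projection of rank $h_2$ on $H_3$. The kernel of $\Pi$ is invariant under $D$, and there $f_3D^2=D$. Moreover $D$ is injective there, because $I\cap H_3=0$. Hence $f_3D=1-Nf_2\Pi$. The trace of $D$ is $\sum_XG_3(1)=Nh_3$, and it follows that
\begin{equation}\label{eq:D}
D-N=\frac{Nf_2}{f_3}\Big(\frac{h_2}{h_3}-\Pi\Big).
\end{equation}
If $f_2=0$, then $f_3=1/N=f_1=f_0$, which Lemma \ref{lem:C} excludes. So $f_2\ne0$.

Choose real numbers $c_5,c_6$ with
\[
c_5^2=\frac{h_3}{\theta h_2},\qquad c_6=-\frac{f_3h_3}{Nf_2h_2},
\]
and define a linear functional on $P_6$ by
\[
\Theta(q)=q_0+c_5\sum_Xq_5+c_6\sum_Xq_6 .
\]
The form $\Theta(qq')$ on $P_3$ is represented by the identity on $P_1$. By \eqref{eq:D}, it is represented on $H_2\oplus H_3$ by
\[
\begin{pmatrix}1&c_5T^*\\c_5T&1+c_6(D-N)\end{pmatrix}
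=\begin{pmatrix}1&c_5T^*\\c_5T&c_5^2TT^*\end{pmatrix}.
\]
Thus $\Theta(qq')=(\pi q,\pi q')$, where $\pi:P_3\to P_2$ is the identity on $P_2$ and is $c_5T^*$ on $H_3$.

Define operators $M_i$ on $P_2$ by $M_iq=\pi(x_iq)$. Then
\[
(M_iq,q')=\Theta(x_iqq'),\qquad (M_iq,M_jq')=\Theta(x_ix_jqq').
\]
So the $M_i$ are self-adjoint, they commute, and $\sum_iM_i^2=1$. Put $d=\dim P_2=n(n+3)/2$, and let $u_1,\dots,u_d$ be an orthonormal basis of common eigenvectors. The joint eigenvalues are unit vectors $y_1,\dots,y_d\in\R^n$. For a polynomial $q$ of degree at most $2$ we have $q(M_1,\dots,M_n)1=q$. With $w_j=(1,u_j)$, this gives
\[
(q,q')=\sum_{j=1}^dw_j^2\,q(y_j)q'(y_j)\qquad(q,q'\in P_2).
\]
If $q_1,\dots,q_d$ is an orthonormal basis of $P_2$, then the square matrix $(w_jq_i(y_j))$ is therefore orthogonal. Hence
\[
w_jw_l\,(G_0+G_1+G_2)(\ip{y_j}{y_l})=\delta_{jl}.
\]
So the $y_j$ are distinct, and their inner products are roots of $G_0+G_1+G_2=\frac n2(mt^2+2t-1)$. They form a two-distance set with $n(n+3)/2$ points, which is a tight $4$-design by Lemma \ref{lem:dgs}. The two roots are $(-1\pm\sqrt{n+3})/m$, and Lemma \ref{lem:lrs} shows that $(1+\sqrt{n+3})/2$ is an integer.
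\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:design} and \ref{prop:tight} and Lemma \ref{lem:dgs}, every three-distance set with exactly $N$ points satisfies (1) and (2). Suppose that there were one with $N+1$ points. Deleting any point would leave a $4$-design, whose vectors sum to zero. Then every point would be equal to the sum of all $N+1$ vectors, which is absurd. So no three-distance set has more than $N$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
By Lemma \ref{lem:dgs}, half of the design is a three-distance set with $n(n+1)(n+2)/6\ge n(n+3)$ points and inner products $0,\pm\sqrt{3/(n+4)}$. By Lemma \ref{lem:lrs}, $K(0)=1-(n+4)/3$ is an integer. Thus $n+3\equiv2\pmod3$ is not a square, and Theorem \ref{thm:main} applies without exception.
\end{proof}

\section{Discussion and future work}

Theorem \ref{thm:main} does not determine $g_3(n)$ in general. The vectors with three ones and $n-2$ zeros give $g_3(n)\ge\binom{n+1}3$ for $n\geq 5$, so outside the exceptional dimensions
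\[
\binom{n+1}3\le g_3(n)\le\binom{n+2}3\qquad(n\ge7).
\]
The gap is half of the one left by \eqref{eq:dgs}. A strict inequality on the right in a given dimension would, by Theorem \ref{thm:seven}, rule out tight $7$-designs there. Their existence is a long-standing open problem \cite{ban04,neb12}.

The bound of Nozaki and Shinohara \cite{ns10} gives $|X|\le h_0+h_1+h_3$ under the hypothesis $f_2\le0$. Theorem \ref{thm:main} removes this hypothesis. Some restriction on $n$ is needed, since the icosahedron has $12>11$ points. It belongs to the family in Lemma \ref{lem:B}. Glazyrin and Nozaki \cite{gn26} study the dual question of designs that are slightly larger than the bound \eqref{eq:dgs}.

Each known nonexistence result for tight $4$-designs \cite{ban04,neb12} removes one more exceptional dimension from Theorem \ref{thm:main}. An exceptional set must also be a $4$-design with three distances, so it carries an association scheme \cite{del77}. This gives integrality conditions that we have not used, and we expect the following.

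\begin{conj}
For $n\ge7$, the only dimension with $g_3(n)>n(n+1)(n+2)/6$ is $n=22$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{bbs12}
E. Bannai, E. Bannai, and J. Shigezumi, \emph{A new Euclidean tight $6$-design}, arXiv:1005.4987.

\bibitem{bd79}
E. Bannai and R. M. Damerell, \emph{Tight spherical designs, I}, J. Math. Soc. Japan \textbf{31} (1979), 199--207.

\bibitem{ban04}
E. Bannai, A. Munemasa, and B. Venkov, \emph{The nonexistence of certain tight spherical designs}, St. Petersburg Math. J. \textbf{16} (2005), 609--625.

\bibitem{barg13}
A. Barg and W.-H. Yu, \emph{New bounds for spherical two-distance sets}, Exp. Math. \textbf{22} (2013), 187--194.

\bibitem{cf96}
R. E. Curto and L. A. Fialkow, \emph{Solution of the truncated complex moment problem for flat data}, Mem. Amer. Math. Soc. \textbf{119} (1996), no. 568.

\bibitem{del77}
P. Delsarte, J. M. Goethals, and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

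\bibitem{gn26}
A. Glazyrin and H. Nozaki, \emph{Almost tight spherical $2e$-designs}, arXiv:2611.41200.

\bibitem{gy18}
A. Glazyrin and W.-H. Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

\bibitem{hstt03}
P. Horodecki, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, \emph{Rank two bipartite bound entangled states do not exist}, Theoret. Comput. Sci. \textbf{292} (2003), 589--596.

\bibitem{ly24}
F.-Y. Liu and W.-H. Yu, \emph{Semidefinite programming bounds for spherical three-distance sets}, Electron. J. Combin. \textbf{31} (2024); arXiv:2005.01324.

\bibitem{mus09}
O. R. Musin, \emph{Spherical two-distance sets}, J. Combin. Theory Ser. A \textbf{116} (2009), 988--995.

\bibitem{mn11}
O. R. Musin and H. Nozaki, \emph{Bounds on three- and higher-distance sets}, European J. Combin. \textbf{32} (2011), 1182--1190.

\bibitem{neb12}
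G. Nebe and B. Venkov, \emph{On tight spherical designs}, arXiv:1201.1830.

\bibitem{noz11}
H. Nozaki, \emph{A generalization of Larman--Rogers--Seidel's theorem}, Discrete Math. \textbf{311} (2011), 792--799.

\bibitem{ns10}
H. Nozaki and M. Shinohara, \emph{On a generalization of distance sets}, J. Combin. Theory Ser. A \textbf{117} (2010), 810--826.

\bibitem{yu16}
W.-H. Yu, \emph{New bounds for equiangular lines and spherical two-distance sets}, arXiv:1609.01036.

\end{thebibliography}

\end{document}
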